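\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}

\title{On the residue classes missed by $n!$\\ modulo almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(p)$ be the number of residue classes modulo a prime $p$ that
contain none of $1!,2!,\ldots,(p-1)!$. We prove unconditionally that
$$
M(p)\gg \log\log p
$$
for almost all primes $p$. In particular, the conjecture of Erd\H{o}s
that $2!,\ldots,(p-1)!$ cannot all be distinct modulo $p$ holds for
almost all $p$. This solves a problem of Klurman and Munsch. The main
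step is to show that the Galois group of $X(X-1)\cdots(X-h+1)-1$ is
doubly transitive for every large odd $h$.
\end{abstract}

\section{Introduction}

Throughout, $p$ denotes a prime. We study the quantity
$$
M(p)=p-\#\{n!\bmod p;\ 1\le n\le p-1\}.
$$
The zero class is always missed, and $(p-2)!\equiv 1!\pmod p$ by
Wilson's theorem. Hence
$$
M(p)\ge 2\qquad (p\ge5),
$$
with equality exactly when $2!,3!,\ldots,(p-1)!$ are distinct modulo
$p$. Erd\H{o}s conjectured that equality never occurs for $p>5$, and
one expects in fact that $M(p)\sim p/e$; see~\cite[F11]{Guy}.

Rokowska and Schinzel~\cite{RS} showed in 1960 that a counterexample
must satisfy
$$
p\equiv5\pmod 8,\qquad \Bigl(\frac5p\Bigr)=-1,\qquad
\Bigl(\frac{-23}p\Bigr)=1.
$$
Trudgian~\cite{Tr}, who called the counterexamples \emph{socialist
primes}, found a further condition, and it is known that there are none
below $2^{40}$, see~\cite{ABT}. The preprint~\cite{Ab} claims that
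$M(p)\ge3$ for every $p>5$. We have not been able to verify its argument,
and we make no use of it.

As for the growth of $M(p)$, Banks, Luca, Shparlinski and
Stichtenoth~\cite{BLSS} proved that
\begin{equation}
\label{eq:known}
M(p)\gg\frac{\log\log p}{\log\log\log p}
\end{equation}
for infinitely many $p$. Klurman and Munsch~\cite{KM}
obtained~\eqref{eq:known} on average over $p\le x$. An average bound
still allows $M(p)=2$ for a positive proportion of the primes, and
in~\cite[Section 4]{KM} they posed the problem of proving the conjecture
of Erd\H{o}s for almost all $p$.

Here we solve this problem. At the same time we remove the denominator
from~\eqref{eq:known}.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ such that, for large $x$, all but
$O(\pi(x)/\log\log x)$ primes $p\le x$ satisfy
$$
M(p)>c\log\log x.
$$
\end{theorem}

Thus the socialist primes have density zero among the primes, and so do
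the primes with $M(p)\le Z$ for any fixed $Z$.

Under the Generalized Riemann Hypothesis, it is shown in~\cite{KM} that
the average of $M(p)$ over $p\le x$ is $\gg x^{1/4}/\log x$. With a
smaller exponent, we obtain a power of $p$ for almost all primes from
any zero-free half-plane.

\begin{theorem}
\label{thm:power}
Let $1/2\le\theta<1$, and assume that no Dedekind zeta function vanishes
in $\Re s>\theta$. Then for $2\le Z\le x^{1/2}$ we have
$$
\#\{p\le x;\ M(p)\le Z\}\ll\frac{x}{Z\log x}+Z^3x^{\theta}\log x.
$$
In particular, $M(p)>p^{(1-\theta)/3}/\log p$ for almost all $p$, and
there are $O(x^{(3+\theta)/4})$ socialist primes up to $x$.
\end{theorem}

Zero-free half-planes over general number fields have recently been
announced by Liu~\cite{Liu}. We have not checked that work, so we keep
the assumption in the statement. Theorem~\ref{thm:main} does not depend
on it.

As in~\cite{BLSS,KM}, coincidences between factorials will come from
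roots of the polynomials
$$
f_h(X)=P_h(X)-1,\qquad P_h(X)=X(X-1)\cdots(X-h+1).
$$
By a theorem of Schur, $f_h$ is irreducible over $\Q$. Let $\Delta_h$ be
its discriminant, $G_h$ its Galois group, and $K_h$ the field generated
by one of its roots. Klurman and Munsch proposed to attack their problem
through the conjecture that the splitting fields of the $f_h$ have
pairwise intersection $\Q$. The following result takes the place of that
conjecture.

\begin{theorem}
\label{thm:galois}
For every sufficiently large odd $h$, the group $G_h$ is doubly
transitive on the roots of $f_h$.
\end{theorem}

We count roots of $f_h$ by means of prime ideals of $K_h$,
following~\cite{KM}, and Theorem~\ref{thm:galois} allows us to estimate
the variance as well as the mean. The device of taking many $P_h$ at
once and comparing them in pairs appears in~\cite{GH,GSSV}, where it
gives lower bounds for $p-M(p)$. The denominator in~\eqref{eq:known}
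arises in~\cite{KM} from Stark's bound~\cite{St} for a real zero of
$\zeta_{K_h}$, which involves $h!$. We replace the factorial by an
exponential for a positive proportion of $h$. The proof of
Theorem~\ref{thm:galois} uses an auxiliary polynomial, in the tradition
of Runge's method and of the work of Sprind\v{z}uk~\cite{Sp} and
Bombieri~\cite{Bo} on irreducible specializations.

All implied constants are absolute.

\section{Lemmas}

We first locate the roots of $f_h$. Put
$$
\Lambda=\lcm(1,2,\ldots,2h),\qquad T=(h-1)!\,\Lambda,\qquad
r=3^{-h}\Lambda^{-1}.
$$
The estimates of Chebyshev and Stirling give
\begin{equation}
\label{eq:sizes}
r^{-1}=e^{O(h)},\qquad T=h^he^{O(h)}.
\end{equation}

\begin{lemma}
\label{lem:branch}
Let $h$ be sufficiently large. For each $0\le j<h$ there is a power
series $x_j(w)\in j+\Lambda w\Z[[w]]$ with $x_j'(0)\ne0$ which is
holomorphic on the disc $|w|\le r$ and satisfies there
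$$
P_h(x_j(w))=Tw,\qquad |x_j(w)-j|<\frac1{4h}.
$$
\end{lemma}

\begin{proof}
We have $P_h'(j)=(h-1)!/b_j$ with $b_j=(-1)^{h-1-j}\binom{h-1}{j}$.
The equation $P_h(j+u)=Tw$ therefore reads
\begin{equation}
\label{eq:branch}
u\prod_{\substack{0\le i<h\\ i\ne j}}\Bigl(1+\frac{u}{j-i}\Bigr)
=b_j\Lambda w.
\end{equation}
With $u=\Lambda v$ it becomes $v+v^2Q(v)=b_jw$ for some $Q\in\Z[v]$. The
formal solution with $v(0)=0$ thus lies in $b_jw+w^2\Z[[w]]$.

On the circle $|u|=1/(4h)$ the left side of~\eqref{eq:branch} has
modulus at least $3/(16h)$, and its only zero inside is the simple zero
$u=0$. For $|w|\le r$ the right side has modulus at most $(2/3)^h$. By
Rouch\'e's theorem, \eqref{eq:branch} has exactly one solution inside
the circle. This solution is simple, so it is holomorphic in $w$.
\end{proof}

For large $h$ we have $rT\ge2$, and the roots of $f_h$ are
$$
\alpha_j=x_j(1/T),\qquad 0\le j<h.
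$$
If $H$ is large and $H/2<h,k\le H$, then any two roots of $f_hf_k$
differ by less than $H$. Consequently,
\begin{equation}
\label{eq:disc}
1\le|\Delta_h|\le H^{H^2},\qquad
1\le|\Res(f_h,f_k)|\le H^{H^2}\quad(h\ne k).
\end{equation}

The next fact is known, see~\cite{GSSV}. We include the classical
argument by critical values, for which see~\cite[Section 4.4]{Se}.

\begin{lemma}
\label{lem:irr}
For odd $h\ge3$ the polynomial
$$
g_h(X,Y)=\frac{P_h(X)-P_h(Y)}{X-Y}
$$
is irreducible over $\C$.
\end{lemma}

\begin{proof}
Write $h=2m+1$. The critical points of $P_h$ are simple, one in each
interval $(i,i+1)$ with $0\le i<2m$. The corresponding critical value
has modulus $\mu_i=\max_{[i,i+1]}|P_h|$. We have
$$
P_h(x+1)=\frac{x+1}{x-2m}P_h(x),
$$
and the fraction has modulus less than $1$ for $0\le x\le m-1$. Hence
$\mu_0>\cdots>\mu_{m-1}>0$. Since $P_h(2m-x)=-P_h(x)$, the last $m$
critical values are the negatives of the first $m$. All critical values
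are therefore distinct.

It follows that the Galois group of $P_h(Y)-t$ over $\C(t)$ is generated
by transpositions. Being transitive, it is the symmetric group. Thus
$g_h$, which is monic in $Y$, is irreducible over $\C(X)$.
\end{proof}

We also need a zero estimate. It is close to classical results on the
Hilbert functions of finite plane schemes, such as those in~\cite{Da}.
Let $\Gamma$ be a set of $N\ge1$ pairs
$\gamma=(x(w),y(w))\in\Q[[w]]^2$ with $x'(0)\ne0$, whose centres
$(x(0),y(0))$ are distinct. For $R\in\Q[X,Y]$ write
$$
R_\gamma(w)=R(x(w),y(w)),
$$
and let $\ord_\gamma R$ be the order of $R_\gamma$ at $w=0$.

\begin{lemma}
\label{lem:zero}
Let $\kappa\ge1$ be an integer, and let $I$ be the ideal of all $R$ with
$\ord_\gamma R\ge\kappa$ for every $\gamma\in\Gamma$. Let $I_d$ be the
space of elements of $I$ of degree at most $d$, and let $\phi(d)$ be its
codimension in the space of all polynomials of degree at most $d$. If
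the elements of $I_D$ have no nonconstant common factor, then
$$
\phi(D)\ge\kappa N/2.
$$
\end{lemma}

\begin{proof}
If $U,V$ are nonzero and coprime, then
\begin{equation}
\label{eq:bezout}
\sum_{\gamma\in\Gamma}\min(\ord_\gamma U,\ord_\gamma V)\le\deg U\deg V.
\end{equation}
Indeed, if both orders at $\gamma$ are at least $\nu$, then the local
ring at the centre of $\gamma$, taken modulo $(U,V)$, maps onto
$\Q[w]/(w^\nu)$. So~\eqref{eq:bezout} follows from B\'ezout's theorem.

Let $s$ be the least degree of a nonzero element of $I$, so that
$1\le s\le D$. Denote one such element by $F_{s-1}$. For $s\le d\le D$
let $F_d$ be the greatest common divisor of the elements of $I_d$. Then
$F_d$ divides $F_{d-1}$. The degrees $e_d=\deg F_d$ satisfy $e_{s-1}=s$
and $e_D=0$. Put
$$
\ell_d=\sum_{\gamma\in\Gamma}\min(\kappa,\ord_\gamma F_d),
$$
so that $\ell_{s-1}=\kappa N$ and $\ell_D=0$.

Fix $s\le d\le D$ and let $U=F_{d-1}/F_d$. A vector space over $\Q$ is
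not a finite union of proper subspaces. Hence $I_d$ contains a nonzero
element $F_dV$ with $V$ coprime to $U$. If $\ord_\gamma F_d<\kappa$,
then $\ord_\gamma V\ge\kappa-\ord_\gamma F_d$. Therefore,
by~\eqref{eq:bezout},
$$
\ell_{d-1}-\ell_d\le\sum_{\gamma\in\Gamma}
\min(\ord_\gamma U,\ord_\gamma V)\le(e_{d-1}-e_d)\,d.
$$
Summing over $d$, we find that
\begin{equation}
\label{eq:length}
\kappa N\le s^2+\sum_{d=s}^{D}e_d.
\end{equation}

On the other hand, $\phi(s-1)=s(s+1)/2$. For $d\ge s$, division by $F_d$
embeds $I_d/I_{d-1}$ in the space of forms of degree $d-e_d$. Thus
$$
\phi(d)-\phi(d-1)\ge(d+1)-(d-e_d+1)=e_d.
$$
The right side of~\eqref{eq:length} is therefore at most $2\phi(D)$.
\end{proof}

We use Siegel's lemma in the following form, see~\cite[Lemma 2.9.1]{BG}.

\begin{lemma}
\label{lem:siegel}
A system of $m$ homogeneous linear equations in $n>m$ unknowns, with
integer coefficients of modulus at most $A\ge1$, has a nonzero integer
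solution whose entries have modulus at most $(nA)^{m/(n-m)}$.
\end{lemma}

The next result is due to Cameron, Neumann and Teague~\cite{CNT}. It
rests on the classification of finite simple groups.

\begin{lemma}
\label{lem:CNT}
For all but $O(H/\log H)$ integers $h\le H$, the only primitive
permutation groups of degree $h$ are $A_h$ and $S_h$.
\end{lemma}

For a number field $K$, let $n_K$ be its degree and $d_K$ the absolute
value of its discriminant. Put
$$
\psi_K(x)=\sum_{\mathrm N\mathfrak p^k\le x}\log\mathrm N\mathfrak p .
$$

\begin{lemma}
\label{lem:PIT}
Let $x\ge2$.

\emph{(i)} If $\log x\ge10n_K(\log d_K)^2$, then
$$
\psi_K(x)=x-\frac{x^\beta}{\beta}
+O\Bigl(x\exp\bigl(-c_1\sqrt{(\log x)/n_K}\,\bigr)\Bigr)
$$
with an absolute $c_1>0$. Here $\beta\in(1/2,1)$ is a possible
exceptional zero of $\zeta_K$, and its term is omitted if there is none.

\emph{(ii)} If $1/2\le\theta<1$ and $\zeta_K(s)\ne0$ for $\Re s>\theta$,
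then
$$
\psi_K(x)=x+O\bigl(x^\theta(\log d_K+n_K\log x)\log x\bigr).
$$
\end{lemma}

Both parts come from the work of Lagarias and Odlyzko~\cite{LO}, applied
to the trivial extension $K/K$. Part (i) is their Theorem 9.2. Part (ii)
follows from the explicit formula of their Theorem 7.1, truncated at
height $x$, since by their Lemma 5.4 there are
$O(\log d_K+n_K\log(|t|+2))$ nontrivial zeros with imaginary part in
$[t,t+1]$.

A \emph{signed permutation representation} is one having a basis which
the group permutes up to sign. This class is closed under direct sums,
tensor products and exterior powers. The following lemma is a form of
the positivity argument of Landau and Page; compare~\cite{GHL}.

\begin{lemma}
\label{lem:page}
Consider a finite Galois extension of $\Q$ unramified at all primes not
dividing an integer $\Delta\ne0$. Let $\Phi$ be the character of an
$n$-dimensional signed permutation representation of its Galois group.
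Then the Artin $L$-function $L(s,\Phi)$ is holomorphic for $s\ne1$.

Suppose further that $\Phi\ge0$ and $a=\langle\Phi,1\rangle\le10$. Then
$L(s,\Phi)$ has at most $a$ zeros, counted with multiplicity, in the
interval $[1-c_2/\cL,1)$. Here $c_2>0$ is absolute and
$\cL=n\log(2n)\log(2|\Delta|)$.
\end{lemma}

\begin{proof}
Splitting the basis into orbits, we write $L(s,\Phi)$ as a product of
Hecke $L$-functions $L(s,\xi)$, where $\xi$ is a trivial or quadratic
character over a subfield $F$. This proves the first assertion. The
degrees $n_F$ add up to $n$, and exactly $a$ of the $\xi$ are trivial.

Let $\mathfrak f$ be the conductor of $\xi$, and let $F'/F$ be the
extension cut out by $\xi$. Hensel's bound for the different gives
$$
\log(d_F\mathrm N\mathfrak f)\le\log d_{F'}
\le2n_F\sum_{p\mid\Delta}\bigl(\log p+\log(2n_F)\bigr)
\ll n_F\log(2n)\log(2|\Delta|).
$$
For $1<\sigma\le2$, the Hadamard factorization
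(see~\cite[Section 5]{LO}) yields
$$
-\frac{L'}{L}(\sigma,\xi)=\frac{\delta_\xi}{\sigma-1}
-\sum_z\Re\frac1{\sigma-z}
+O\bigl(\log(d_F\mathrm N\mathfrak f)+n_F\bigr).
$$
Here $\delta_\xi$ is $1$ for trivial $\xi$ and $0$ otherwise, and $z$
runs over the nontrivial zeros. Every term of the sum over $z$ is
positive.

The Dirichlet coefficients of $-L'/L(s,\Phi)$ are nonnegative, since the
coefficient at $p^k$ is $\log p$ times an average of values of $\Phi$.
Suppose that $L(s,\Phi)$ has $a+1$ zeros in $[1-\eta,1)$, where
$\eta\le1/20$. Taking $\sigma=1+20\eta$ and summing over the factors, we
get
$$
0\le\frac{a}{20\eta}-\frac{a+1}{21\eta}+O(\cL)
\le-\frac1{42\eta}+O(\cL).
$$
Hence $\eta\gg1/\cL$.
\end{proof}

The last lemma passes from prime ideals to factorials by Tur\'an's
second moment method.

\begin{lemma}
\label{lem:var}
Let $H$ be large and $x\ge2$. Let $\cH$ be a set of $m\ge1$ integers
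$h\in(H/2,H]$ for which $G_h$ is doubly transitive. Suppose that $E\ge0$
satisfies
\begin{align*}
\psi_{K_h}(x)&\ge x-E\quad\text{for all } h\in\cH,\\
\psi_K(x)&\le x+E\quad\text{whenever } n_K\le H^2
\text{ and }\log d_K\le2H^3\log H.
\end{align*}
Then
$$
\#\{p\le x;\ M(p)\le m/2\}\ll
\frac1{\log x}\Bigl(\frac xm+E+H^2x^{1/2}+H^4\log H\Bigr).
$$
\end{lemma}

\begin{proof}
Let $\rho_h(p)$ be the number of distinct roots of $f_h$ in $\F_p$, and
put
$$
\rho(p)=\sum_{h\in\cH}\rho_h(p),\qquad E_1=E+H^2x^{1/2}+H^4\log H.
$$
For $h,k\in\cH$, the product $\rho_h(p)\rho_k(p)$ counts the ring
homomorphisms from
$$
\cO=\Z[X,Y]/(f_h(X),f_k(Y))
$$
to $\F_p$. The algebra $\cO\otimes\Q$ is a product of number fields $K$,
one for each Galois orbit of pairs formed by a root of $f_h$ and a root
of $f_k$.

By double transitivity, the permutation character on the roots of $f_h$
is $1+\chi_h$, with $\chi_h$ irreducible of degree $h-1$. Irreducible
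characters of different degrees are orthogonal. So the number of fields
$K$ is
$$
\langle1+\chi_h,1+\chi_k\rangle=1+\delta_{hk},
$$
where $\delta_{hk}$ is the Kronecker delta. The discriminant of $\cO$ is
$\Delta_h^k\Delta_k^h$. In view of~\eqref{eq:disc}, each $K$ has
$n_K\le H^2$ and $\log d_K\le2H^3\log H$.

If $p\nmid\Delta_h\Delta_k$, then $\cO$ is maximal at $p$, and
$\rho_h(p)\rho_k(p)$ is the number of prime ideals of norm $p$ in these
fields. With the weight $\log p$, the primes dividing $\Delta_h\Delta_k$
contribute $O(H^4\log H)$ to either count. The ideals whose norm is not
prime contribute at most $n_K\pi(x^{1/2})\log x\ll H^2x^{1/2}$ to
$\psi_K(x)$. Therefore,
$$
\sum_{p\le x}\rho_h(p)\rho_k(p)\log p\le(1+\delta_{hk})x+O(E_1).
$$
The same reasoning for the rings $\Z[X]/(f_h)$ and $\Z$ gives
$$
\sum_{p\le x}\rho_h(p)\log p\ge x-O(E_1),\qquad
\sum_{p\le x}\log p\le x+E.
$$
Expanding the square, we obtain
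\begin{equation}
\label{eq:variance}
\sum_{p\le x}(\rho(p)-m)^2\log p\le mx+O(m^2E_1).
\end{equation}

Now let $0\le n<p$ be a root of $f_h$ modulo $p$. Then $n\ge h$, because
$P_h$ vanishes at $0,\ldots,h-1$. Hence
$$
n!=P_h(n)\,(n-h)!\equiv(n-h)!\pmod p.
$$
As $0!=1!$, the class of $n!$ already occurs among $1!,\ldots,(n-1)!$.
If $p$ divides none of the resultants $\Res(f_h,f_k)$ with $h\ne k$ in
$\cH$, then different $h$ give different $n$, and so $M(p)>\rho(p)$.
By~\eqref{eq:disc}, the sum of $\log p$ over the excluded primes is at
most $H^4\log H$. Thus~\eqref{eq:variance} implies that
$$
\sum_{\substack{p\le x\\ M(p)\le m/2}}\log p\ll\frac xm+E_1.
$$
It remains to count the primes $p\le x^{1/2}$ trivially.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section and the next we use Theorem~\ref{thm:galois}. Its proof,
in Section~\ref{sec:galois}, needs only
Lemmas~\ref{lem:branch}--\ref{lem:siegel}. Let
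$$
H=\Bigl\lfloor\frac14\log\log x\Bigr\rfloor,
$$
and let $\cH_0$ be the set of odd $h\in(H/2,H]$ with $G_h=S_h$.

We first show that $|\cH_0|\gg H$. Let $h\equiv15\pmod{36}$, so that
$h=3t$ with $t\equiv5\pmod{12}$. In $\F_3[X]$ we have
$$
f_h=(X^3-X)^t-1,\qquad f_h'=(X^3-X)^{t-1}.
$$
Thus $f_h'$ is the square of a polynomial coprime to $f_h$, and
$\prod_jf_h'(\alpha_j)\equiv1\pmod3$. Since $h\equiv3\pmod4$, we get
$$
\Delta_h=(-1)^{h(h-1)/2}\prod_jf_h'(\alpha_j)\equiv-1\pmod3.
$$
Hence $\Delta_h$ is not a square, and $G_h\ne A_h$. Doubly transitive
groups are primitive, so Theorem~\ref{thm:galois} and
Lemma~\ref{lem:CNT} give
\begin{equation}
\label{eq:many}
|\cH_0|\ge\frac{H}{72}-O\Bigl(\frac H{\log H}\Bigr).
\end{equation}

Call $h\in\cH_0$ \emph{bad} if $\zeta_{K_h}$ has a zero in the interval
$$
J=[1-5^{-H},1).
$$
We claim that at most two elements of $\cH_0$ are bad. We shall apply
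Lemma~\ref{lem:page} with $n\le4^{H+2}$ and
$\log|\Delta|\le3H^2\log H$. In this range $\cL\ll4^HH^4$, so the
interval in that lemma contains $J$.

Let $h$ be bad, with zero $\beta\in J$. Let $V$ be the permutation
representation of $G_h$ on the roots of $f_h$, and let $\lambda_k$ be
the character of $\bigwedge^kV$. Every $\tau\in G_h$ has the eigenvalue
$1$ on $V$, whence
$$
\sum_{k=0}^h(-1)^k\lambda_k(\tau)=\det(1-\tau\mid V)=0.
$$
Since $L(s,\lambda_0)=\zeta(s)$ and $L(s,\lambda_1)=\zeta_{K_h}(s)$, it
follows that
$$
\zeta_{K_h}(s)\prod_{\substack{3\le k\le h\\ k\ \mathrm{odd}}}
L(s,\lambda_k)
=\zeta(s)\prod_{\substack{2\le k\le h-1\\ k\ \mathrm{even}}}
L(s,\lambda_k).
$$
All factors are holomorphic at $\beta$ by Lemma~\ref{lem:page}, and
$\zeta(\beta)\ne0$. Hence $L(\beta,\lambda_k)=0$ for some even $k$ with
$2\le k\le h-1$.

The value $k=h-1$ is impossible. Indeed, the character
$$
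\lambda_1+\lambda_{h-1}=\lambda_1\cdot(1+\mathrm{sgn})
$$
is nonnegative, and it contains the trivial character exactly once
because $G_h=S_h$. By Lemma~\ref{lem:page}, its $L$-function cannot have
a multiple zero at $\beta$.

Thus $2\le k\le h-3$. Writing $V=\C\oplus W$, we have
$$
\textstyle\bigwedge^kV=\bigwedge^kW\oplus\bigwedge^{k-1}W.
$$
The two summands are irreducible and not isomorphic,
see~\cite[Proposition 3.12]{FH} and its proof. They have dimension
greater than $1$, so they are faithful representations of $S_h$. We have
therefore attached to each bad $h$ a character $\omega_h=\lambda_k$ such
that
$$
\langle\omega_h,1\rangle=0,\qquad\langle\omega_h,\omega_h\rangle=2,
$$
and such that $L(s,\omega_h)$ has a zero in $J$.

Suppose that $h_1,h_2,h_3$ are distinct and bad. We regard the
$\omega_{h_i}$ as characters of the Galois group of
$f_{h_1}f_{h_2}f_{h_3}$. They are pairwise orthogonal, since each
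irreducible constituent of $\omega_{h_i}$ has image isomorphic to
$S_{h_i}$. Put
$$
\omega=\omega_{h_1}+\omega_{h_2}+\omega_{h_3},\qquad\Phi=(2+\omega)^2.
$$
Then $\Phi$ is a nonnegative character of a signed permutation
representation of dimension at most $4^{H+2}$, and
$$
\langle\Phi,1\rangle=\langle2+\omega,2+\omega\rangle=4+6=10.
$$
However,
$$
L(s,\Phi)=\zeta(s)^4L(s,\omega)^4L(s,\omega^2)
$$
has at least $12$ zeros in $J$. This contradicts Lemma~\ref{lem:page}
with $\Delta=\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}$, and the claim is
proved.

Let $\cH$ consist of the elements of $\cH_0$ that are not bad.
By~\eqref{eq:many},
$$
m=|\cH|\gg\log\log x.
$$
Lemma~\ref{lem:PIT}(i) applies to all the fields in Lemma~\ref{lem:var}.
In the upper bound for $\psi_K(x)$, the term $-x^\beta/\beta$ may be
dropped. For $K=K_h$ with $h\in\cH$, the inequality
$5^H\le(\log x)^{1/2}$ shows that
$x^\beta\le x\exp(-(\log x)^{1/2})$. For large $x$ we may therefore take
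$$
E=x\exp\bigl(-(\log x)^{1/3}\bigr).
$$
Lemma~\ref{lem:var} now gives
$$
\#\{p\le x;\ M(p)\le m/2\}\ll\frac{x}{\log x\,\log\log x},
$$
as required.

\section{Proof of Theorem~\ref{thm:power}}

The estimate is trivial for bounded $Z$, so let $Z$ be large. Put
$H=\lceil10Z\rceil$, and let $\cH$ be the set of all odd integers in
$(H/2,H]$. Then $m=|\cH|\ge2Z$. By Theorem~\ref{thm:galois} and
Lemma~\ref{lem:PIT}(ii), the conditions of Lemma~\ref{lem:var} hold with
$$
E\ll H^3x^\theta(\log x)^2.
$$
Since $H\ll x^{1/2}$, the terms $H^2x^{1/2}$ and $H^4\log H$ satisfy the
same bound. This proves the first assertion. The other two follow on
taking, respectively,
$$
Z=\frac{x^{(1-\theta)/3}}{\log x}\qquad\text{and}\qquad
Z=\frac{x^{(1-\theta)/4}}{(\log x)^{1/2}}.
$$

\section{Proof of Theorem~\ref{thm:galois}}
\label{sec:galois}

Let $h$ be large and odd, and suppose that $G_h$ is not doubly
transitive. Then it has an orbit on the ordered pairs
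$(\alpha_j,\alpha_l)$, $j\ne l$, whose size $N$ satisfies
$$
1\le N\le\frac{h(h-1)}2.
$$
Let $\Gamma$ be the set of the corresponding pairs of series
$\gamma=(x_j(w),x_l(w))$ from Lemma~\ref{lem:branch}. We use the
notation of Lemma~\ref{lem:zero} with
$$
\kappa=5,\qquad D=\lfloor1.9h\rfloor.
$$
We shall construct a polynomial $R\notin I$ of small height that
vanishes to order $2$ along $\Gamma$, and then show that any such
polynomial lies in $I$.

We begin with the inequality
\begin{equation}
\label{eq:codim}
\phi(D)\ge5N/2.
\end{equation}
If the elements of $I_D$ have no nonconstant common factor, this is
Lemma~\ref{lem:zero}. Suppose that they have one. For $j\ne l$ we have
$P_h(x_j(w))=P_h(x_l(w))$ and $x_j\ne x_l$, so $g_h\in I_D$. By
Lemma~\ref{lem:irr}, the common factor is $g_h$, which has degree $h-1$.
Hence
$$
\phi(D)\ge\binom{D+2}2-\binom{D-h+3}2
=\frac{(h-1)(2D-h+4)}2\ge1.4\,h(h-1),
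$$
and~\eqref{eq:codim} holds again.

The polynomials of degree at most $D$ have the basis
\begin{equation}
\label{eq:basis}
\binom Xa\binom Yb,\qquad a,b\ge0,\quad a+b\le D.
\end{equation}
For $1\le i\le2h$ we have
$$
\binom{\Lambda v}{i}=\frac{\Lambda v}{i}
\prod_{k=1}^{i-1}\Bigl(\frac{\Lambda v}{k}-1\Bigr)\in\Z[v].
$$
By Vandermonde's identity, $\binom{j+\Lambda v}{a}\in\Z[v]$ for
$a\le2h$. Moreover, for $|z|\le h$ and $a\le2h$,
$$
\Bigl|\binom za\Bigr|\le\binom{h+a-1}{a}\le8^h.
$$
Thus, by Lemma~\ref{lem:branch}, for every polynomial $Q$
in~\eqref{eq:basis} and every $\gamma\in\Gamma$,
\begin{equation}
\label{eq:integral}
Q_\gamma\in\Z[[w]],\qquad\max_{|w|\le r}|Q_\gamma(w)|\le64^h.
\end{equation}

By~\eqref{eq:codim}, we can select $S=\lceil5N/2\rceil$ of the
polynomials~\eqref{eq:basis} that are linearly independent modulo $I$.
We look for an integer linear combination $R$ of them such that
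\begin{equation}
\label{eq:order2}
\ord_\gamma R\ge2\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
This is a system of $2N$ linear equations in $S\ll h^2$ unknowns.
By~\eqref{eq:integral} and Cauchy's estimate, its coefficients are
integers of modulus at most $64^h/r=e^{O(h)}$. Since $2N/(S-2N)\le4$,
Lemma~\ref{lem:siegel} provides a nonzero solution with entries of
modulus at most $e^{O(h)}$.

By the choice of the $S$ polynomials, we have $R\notin I$. Also,
by~\eqref{eq:integral}, there is $B=e^{O(h)}$ such that for all
$\gamma\in\Gamma$,
\begin{equation}
\label{eq:R}
R_\gamma\in\Z[[w]],\qquad\max_{|w|\le r}|R_\gamma(w)|\le B.
\end{equation}

Next we evaluate at $w=1/T$. Since $a!\,b!$ divides $D!$ when
$a+b\le D$, we have $D!\,R\in\Z[X,Y]$. Hence the numbers
$$
D!\,R_\gamma(1/T)=D!\,R(\alpha_j,\alpha_l),\qquad
\gamma=(x_j,x_l)\in\Gamma,
$$
are algebraic integers. As $\Gamma$ comes from a Galois orbit, every
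conjugate of one of them is again one of them. From~\eqref{eq:order2},
\eqref{eq:R}, Schwarz's lemma and~\eqref{eq:sizes} we obtain
$$
|D!\,R_\gamma(1/T)|\le(2h)^{1.9h}B\,(rT)^{-2}\le h^{-0.1h}e^{O(h)}<1.
$$
An algebraic integer all of whose conjugates have modulus less than $1$
is zero. Therefore,
\begin{equation}
\label{eq:vanish}
R_\gamma(1/T)=0\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

Finally, since $R\notin I$, there is $\gamma\in\Gamma$ with
$\nu=\ord_\gamma R\le4$. Write
$$
R_\gamma(w)=\sum_{k\ge\nu}a_kw^k.
$$
By~\eqref{eq:R}, the $a_k$ are integers with $|a_k|\le Br^{-k}$, and
$a_\nu\ne0$. It follows from~\eqref{eq:vanish} that
$$
1\le|a_\nu|\le\sum_{k>\nu}Br^{-k}T^{\nu-k}\le\frac{2B}{r^5T}
\le h^{-h}e^{O(h)}.
$$
This is impossible for large $h$, and the theorem is proved.

\section{Remarks}

The solution of the problem of Klurman and Munsch needs neither the
classification of finite simple groups nor any information on
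exceptional zeros. Fix a large $H$, and let $\cH$ be the set of odd
integers in $(H/2,H]$. Only finitely many fields occur in
Lemma~\ref{lem:var}, so the ordinary prime ideal theorem allows
$E=o(x)$. By Theorem~\ref{thm:galois}, the primes with $M(p)\le H/10$
then have upper density $O(1/H)$. Our method averages over $p$, and it
does not prove the conjecture of Erd\H{o}s for every prime.

Theorem~\ref{thm:galois} fails for even $h\ge4$. In that case
$f_h(h-1-X)=f_h(X)$, so the pairs of roots with sum $h-1$ form a
$G_h$-invariant set.

By Theorem~\ref{thm:galois} and Lemma~\ref{lem:CNT}, the group $G_h$
contains $A_h$ for all odd $h$ outside a set of density zero. For two
distinct such values $h,k\ge5$, a common quotient of $G_h$ and $G_k$ has
order at most $2$. The splitting fields of $f_h$ and $f_k$ therefore
meet in a field of degree at most $2$. The conjecture of~\cite{KM}, that
the intersection is always $\Q$, is not settled here.

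\end{document}
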